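\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Null}{\operatorname{Null}}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the null locus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and Tosatti that the null locus and the non-K\"ahler locus of a nef and big class coincide on a compact complex manifold in Fujiki's class $\mathcal{C}$. The original argument extends K\"ahler currents from a subvariety by principalizing their singularities and patching local extensions. We replace this construction by one explicit function and a single maximum.
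\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the points at which a nef cohomology class fails to be K\"ahler. Let $X$ be a compact complex manifold of dimension $n$ in Fujiki's class $\mathcal{C}$, that is, bimeromorphic to a compact K\"ahler manifold. Let $\alpha$ be a smooth closed real $(1,1)$-form whose class is nef, and suppose that $\int_X\alpha^n>0$. Demailly and P\u{a}un \cite{DP} showed that $[\alpha]$ then contains K\"ahler currents. The points where all of these currents have positive Lelong number form the non-K\"ahler locus $E_{nK}(\alpha)$ of Boucksom \cite{Bou}. Its numerical counterpart is the null locus $\Null(\alpha)$, the union of the irreducible analytic subvarieties $V\subset X$ with $\dim V>0$ and $\int_V\alpha^{\dim V}=0$. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Collins--Tosatti \cite{CT}]\label{main}
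Let $X$ be a compact complex $n$-manifold in class $\mathcal{C}$, and let $\alpha$ be a smooth closed real $(1,1)$-form on $X$ such that $[\alpha]$ is nef and $\int_X\alpha^n>0$. Then
\[
E_{nK}(\alpha)=\Null(\alpha).
\]
\end{thm}

For divisors on projective manifolds this is due to Nakamaye \cite{Nak} and to Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite{ELMNP}. The theorem implies the Demailly--P\u{a}un description of the K\"ahler cone, which we do not use here, and it locates the singularities of the K\"ahler--Ricci flow and of degenerating Calabi--Yau metrics; see \cite{CT} and the survey \cite{To}. It has been extended to normal K\"ahler varieties by Hacon and P\u{a}un \cite{HP}, and to forms that are not closed by Dang \cite{Da}.

The difficult inclusion is $E_{nK}(\alpha)\subset\Null(\alpha)$, and we keep the strategy of \cite{CT} for it. If a component $V$ of the polar set of a K\"ahler current has positive volume, then the Demailly--P\u{a}un theorem gives a K\"ahler potential $\vp$ on a smooth model $S$ of $V$. One extends $\vp$ off $S$ and glues it to a global potential whose poles have been made weak using nefness. Almost all of the work in \cite{CT} lies in the extension and the gluing. The singularities of $\vp$ are principalized, local extensions are constructed in adapted charts and patched together by Richberg's method \cite{Rich}, and a second principalization is used to compare poles on the boundary of a neighborhood of $S$.

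We do none of this. Demailly's regularization allows us to take $\vp=c\log h$ with $h$ a \emph{smooth} function. We extend $h$ smoothly to the ambient manifold in an arbitrary way and put
\begin{equation}\label{formula}
u=\frac{c}{4}\log\left(h^4+Aq\right),
\end{equation}
where $A$ is a large constant and $q$ is a smooth function comparable to the square of the distance $d$ to $S$. This function need not be quasi-plurisubharmonic. However, an elementary computation (Lemma \ref{ext}) shows that at each point off $S$, either $u$ has the required positivity or $u\leq \frac{c}{8}\log d+C$. The points of the second kind do no harm, because they are precisely of the sort that is discarded when we take the maximum with the global potential. Both functions in this maximum are globally defined, so there is nothing to patch and no boundary to examine. The argument also needs no separate treatment of isolated points, no prior knowledge that $E_{nK}(\alpha)$ is analytic, and no non-pluripolar products. Its substantial inputs are all inputs of \cite{CT} as well: Demailly's regularization, the existence of K\"ahler currents in nef classes of positive volume, and the existence of a smooth K\"ahler model of $V$.

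Let us say which ideas are borrowed. The convex combination with a nef potential, and the addition of small poles along the other components, come from \cite{CT}. Adding a large multiple of $d^2$ is the classical way of extending a \emph{smooth} K\"ahler potential \cite[Proposition 3.3]{DP}, \cite[Proposition 2.1]{CGZ}, and \eqref{formula} is a weighted form of it. The usefulness of regularity of $e^{\vp}$ appears in the work of Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite[Theorem 1.3]{DRWXZ}, who refine the extension theorem of \cite{CT14}, again by Richberg's method. Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ} have recently extended arbitrary $\omega$-plurisubharmonic functions from submanifolds by an iteration. These extension theorems assume that the ambient form is positive, so they do not apply directly to $\alpha$. To our knowledge, Lemma \ref{ext} and the resulting gluing are new.

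Section \ref{sectprel} states the results that we quote and proves the easy inclusion. Section \ref{sectproof} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sectprel}

Manifolds are connected, and $C$ denotes a constant that may change from line to line. Let $(Y,\omega)$ be a compact Hermitian manifold and $\theta$ a smooth closed real $(1,1)$-form on it. The class $[\theta]$ is \emph{nef} if for each $\ve>0$ there is a smooth function $\rho$ with $\theta+\ddb\rho\geq-\ve\omega$. Nefness is preserved by holomorphic pullback. A quasi-plurisubharmonic (quasi-psh) function $F\not\equiv-\infty$ is \emph{strictly $\theta$-psh} if $\theta+\ddb F\geq\ve\omega$ for some $\ve>0$. The currents $\theta+\ddb F$ obtained in this way are the K\"ahler currents in $[\theta]$. We write $\nu(F,y)$ for the Lelong number of $F$ at $y$.

\begin{defn}
The non-K\"ahler locus of $[\theta]$ is
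\[
E_{nK}(\theta)=\{y\in Y\ |\ \nu(F,y)>0\textrm{ for every strictly $\theta$-psh }F\}.
\]
\end{defn}

We say that $F$ has \emph{analytic singularities} if locally
\[
F=c\log\sum_j|f_j|^2+O(1),
\]
with $c>0$ and finitely many holomorphic functions $f_j$, and if $F$ is smooth outside its \emph{polar set} $\{F=-\infty\}$. The polar set is then analytic, and it is the set where $\nu(F,\cdot)>0$.

We use three elementary facts.
\begin{enumerate}
\item[(a)] An inequality $\theta+\ddb F\geq\ve\omega$, with $\ve\geq 0$, is preserved by taking the maximum of two functions. The same holds for the regularized maximum $\widetilde{\max}(s,t)$, which is smooth and equals $\max(s,t)$ when $|s-t|\geq 1$ \cite[I.5.18]{Demb}.
\item[(b)] A quasi-psh function that satisfies such an inequality outside a proper analytic subset, and is bounded above, extends to a quasi-psh function satisfying the inequality on $Y$ \cite[I.5.24]{Demb}.
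\item[(c)] Every proper analytic subset of $Y$ is the polar set of a quasi-psh function $\psi$ with analytic singularities \cite[Lemma 2.1]{DP}. After scaling, $\ddb\psi\geq-\omega$. For the empty set we take $\psi=0$.
\end{enumerate}

The deeper results that we quote are the following.

\begin{thm}[Demailly]\label{reg}
If $G$ is strictly $\theta$-psh, then there is a strictly $\theta$-psh function $F$ with analytic singularities such that $\nu(F,y)\leq\nu(G,y)$ for all $y\in Y$. If $Y$ is K\"ahler, one can also arrange that $e^{F/c}$ is a smooth function on $Y$ for some $c>0$.
\end{thm}

See \cite[Proposition 3.7]{Dem92} and \cite[Theorem 3.2]{DP}. The last assertion comes from Demailly's construction, and is stated in this form in \cite[Definition 2.6 and Theorem 2.8]{DRWXZ}. It is weaker than the smoothness of the term $O(1)$, which is part of the definition of analytic singularities in \cite{CT}.

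\begin{thm}[Demailly--P\u{a}un {\cite[Theorem 2.12]{DP}}]\label{mass}
If $Y$ is K\"ahler, $[\theta]$ is nef and $\int_Y\theta^{\dim Y}>0$, then there is a strictly $\theta$-psh function on $Y$.
\end{thm}

From now on $(X,\omega)$ is a compact Hermitian manifold in class $\mathcal{C}$, and $\alpha$ is a smooth closed real $(1,1)$-form on $X$ whose class is nef.

\begin{lem}\label{model}
Let $V\subset X$ be an irreducible analytic subvariety. There are an analytic subset $B\subsetneq V$ and a modification $\pi:M\to X$, with $M$ smooth and $\pi$ biholomorphic over $X\setminus B$, such that the strict transform $S$ of $V$ is smooth and admits a K\"ahler metric.
\end{lem}

\begin{proof}
Hironaka's embedded resolution (see \cite{BM}) makes the strict transform smooth by blowups over $V_{\rm sing}$. This manifold is in class $\mathcal{C}$, since $V$ is \cite[Lemma 4.6]{Fu}, \cite{Va}. Hence it becomes K\"ahler after finitely many blowups with smooth centers \cite[Theorem 3.4 and its proof]{DP}. We blow up the same centers in the ambient manifold.
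\end{proof}

If $\int_X\alpha^n>0$, take $V=X$ in this lemma. Theorem \ref{mass} gives a strictly $\pi^*\alpha$-psh function on $M$. It descends to $X\setminus B$, and by (b) it extends to a strictly $\alpha$-psh function on $X$. So, by Theorem \ref{reg}, strictly $\alpha$-psh functions with analytic singularities exist in the setting of Theorem \ref{main}.

We end the section with the easy inclusion. The proof is a standard truncation argument; compare \cite[Section 4]{Bo}.

\begin{prop}\label{easy}
Let $V\subset X$ be an irreducible analytic subvariety of dimension $k>0$. Then $\int_V\alpha^k\geq0$, and the inequality is strict if $V\not\subset E_{nK}(\alpha)$. In particular $\Null(\alpha)\subset E_{nK}(\alpha)$.
\end{prop}

\begin{proof}
Let $p=\pi|_S:S\to X$ be given by Lemma \ref{model}, let $\omega_S$ be a K\"ahler metric on $S$, and put $\theta_\ve=p^*\alpha+\ve\omega_S$ for $\ve>0$. Then $\int_S\theta_\ve^k\to\int_V\alpha^k$ as $\ve\to0$. By nefness there are smooth functions $\rho_\ve$ with $\theta_\ve+\ddb\rho_\ve\geq0$, which gives the first claim.

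If $V\not\subset E_{nK}(\alpha)$, Theorem \ref{reg} gives $F$ with analytic singularities such that $\alpha+\ddb F\geq\gamma\omega$ for some $\gamma>0$, and $F\circ p\not\equiv-\infty$. Fix a nonempty open set $U\subset S$ on which $F\circ p$ is bounded. For a large constant $C_\ve$, the function $w_\ve=\widetilde{\max}(F\circ p,\rho_\ve-C_\ve)$ is smooth on $S$, equals $F\circ p$ on $U$, and satisfies $\theta_\ve+\ddb w_\ve\geq0$. Therefore
\[
\int_S\theta_\ve^k=\int_S(\theta_\ve+\ddb w_\ve)^k\geq\gamma^k\int_U(p^*\omega)^k>0,
\]
and the lower bound does not depend on $\ve$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sectproof}

The idea is that any component of a polar set which is not null can be made smaller, without creating poles elsewhere.

\begin{thm}\label{shrink}
Let $F$ be a strictly $\alpha$-psh function on $X$ with analytic singularities and polar set $E$. Let $V$ be an irreducible component of $E$ which either is a point or satisfies $\int_V\alpha^{\dim V}>0$. Then there is a strictly $\alpha$-psh function $G$ on $X$ whose Lelong numbers vanish on $X\setminus E$ and at some point of $V$.
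\end{thm}

We first deduce the main theorem from this statement.

\begin{proof}[Proof of Theorem \ref{main}]
Decreasing sequences of analytic subsets of $X$ are stationary. So among the strictly $\alpha$-psh functions with analytic singularities we can choose one, $F$, whose polar set $E$ is minimal for inclusion. If Theorem \ref{shrink} applied to some component of $E$, then regularizing $G$ by Theorem \ref{reg} would give a polar set strictly contained in $E$. Hence every component $V$ of $E$ has positive dimension and $\int_V\alpha^{\dim V}\leq 0$. By Proposition \ref{easy} this integral vanishes, and
\[
E_{nK}(\alpha)\subset E\subset\Null(\alpha)\subset E_{nK}(\alpha).\qedhere
\]
\end{proof}

The proof of Theorem \ref{shrink} rests on the following lemma, which uses only calculus. We first make \eqref{formula} positive at the points of $S$. We then clear denominators, which gives a smooth form on the whole manifold, and use the fact that this form is Lipschitz.

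\begin{lem}\label{ext}
Let $(M,\omega_M)$ be a compact Hermitian manifold, $\theta$ a smooth real $(1,1)$-form on $M$, and $S\subsetneq M$ a compact complex submanifold, possibly a point. Write $d$ for the distance to $S$. Let $c,\delta>0$, and let $\vp:S\to[-\infty,\infty)$ be such that $e^{\vp/c}$ is smooth on $S$ and
\[
\theta|_S+\ddb\vp\geq3\delta\,\omega_M|_S\quad\textrm{on }\{\vp>-\infty\}.
\]
Then $\vp$ extends to a function $u$ on $M$, bounded above and smooth outside the subset $\{\vp=-\infty\}$ of $S$, such that for some constant $C$, at every point of $M\setminus S$,
\begin{equation}\label{dich}
\theta+\ddb u\geq\delta\omega_M\qquad\textrm{or}\qquad u\leq\frac{c}{8}\log d+C.
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be any smooth real function on $M$ with $h|_S=e^{\vp/c}$. Let $q=\sum_j\chi_j|w_j|^2$, where $\{\chi_j\}$ is a finite partition of unity subordinate to coordinate charts, and $w_j$ is the tuple of coordinates that defines $S$ in the $j$th chart ($w_j=1$ if the chart misses $S$). Then $q>0$ off $S$. At points of $S$, the function $q$ vanishes together with its first derivatives, and $\ddb q$ is semipositive with kernel exactly $T^{1,0}S$. For a constant $A>0$ to be chosen, put
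\[
H=h^4+Aq,\qquad u=\frac{c}{4}\log H.
\]
Then $u|_S=\vp$, the function $u$ is bounded above, and $H$ vanishes only on $\{\vp=-\infty\}$.

We claim that if $A$ is large, then
\begin{equation}\label{along}
\theta+\ddb u\geq2\delta\omega_M\quad\textrm{on }T^{1,0}_yM,\textrm{ for all }y\in S\textrm{ with }h(y)>0.
\end{equation}
At such a point,
\[
\theta+\ddb u=\beta+\frac{cA}{4h^4}\,\ddb q,\qquad\textrm{where }\beta=\theta+c\,\ddb\log h.
\]
We regard real $(1,1)$-forms as Hermitian quadratic forms, and split $\xi\in T^{1,0}_yM$ as $\xi'+\xi''$, with $\xi'$ tangent and $\xi''$ orthogonal to $S$. Since $h$ is smooth on the compact manifold $M$, we have $|\beta|\leq Ch^{-2}$. So
\[
\beta(\xi)\geq3\delta|\xi'|^2-2Ch^{-2}|\xi'||\xi''|-Ch^{-2}|\xi''|^2\geq2\delta|\xi'|^2-C'h^{-4}|\xi''|^2,
\]
while $\ddb q(\xi)\geq c_0|\xi''|^2$. The positive constants $C'$ and $c_0$ do not depend on $y$ or on $A$. Hence \eqref{along} holds as soon as $cc_0A/4\geq C'+2\delta\sup_S h^4$. We fix such an $A$.

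Now consider the form
\[
\Theta=H^2(\theta-2\delta\omega_M)+\frac{c}{4}\left(H\,\ddb H-i\de H\wedge\dbar H\right).
\]
It is smooth on all of $M$, and it equals $H^2(\theta+\ddb u-2\delta\omega_M)$ where $H>0$. It is semipositive at every point of $S$: this is \eqref{along} where $H>0$, and $\Theta$ vanishes at the zeros of $H$, since these are minima of $H$. The smallest eigenvalue of $\Theta$ with respect to $\omega_M$ is a Lipschitz function on $M$, so $\Theta\geq-C_1d\,\omega_M$ for some $C_1>0$. That is,
\[
\theta+\ddb u\geq\left(2\delta-\frac{C_1d}{H^2}\right)\omega_M\quad\textrm{on }M\setminus S.
\]
Where $H^2\geq C_1d/\delta$, this gives the first inequality in \eqref{dich}. At the other points, $u=\frac{c}{8}\log H^2\leq\frac{c}{8}\log(C_1d/\delta)$, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrink}]
Take $\pi:M\to X$, $S$ and $B$ from Lemma \ref{model}, and a Hermitian metric $\omega_M\geq\pi^*\omega$ on $M$. Let $E'$ be the union of the components of $E$ other than $V$, and put $Z=\pi^{-1}(B\cup E')$. Then
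\[
\pi^{-1}(E)=S\cup Z,\qquad S\not\subset Z,
\]
and $\pi$ is biholomorphic on $M\setminus Z$. We use $\pi$ to identify $M\setminus(S\cup Z)$ with $X\setminus E$.

If $\dim V>0$, the class of $\pi^*\alpha|_S$ is nef and has positive volume. Theorems \ref{mass} and \ref{reg} then give a strictly $\pi^*\alpha|_S$-psh function $\vp$ on $S$ with analytic singularities, such that $e^{\vp/c}$ is smooth for some $c>0$. If $V$ is a point, take $\vp=0$ and $c=1$. In both cases Lemma \ref{ext} applies with $\theta=\pi^*\alpha$ and some $\delta>0$, and gives a function $u$. Let $\psi$ be given by (c), with polar set $Z$ and $\ddb\psi\geq-\omega_M$, and put
\[
v=u+\ve\psi,\qquad\ve=\min(\delta/2,c/8).
\]
Since $\log d$ is bounded above, \eqref{dich} shows that at every point of $X\setminus E$,
\begin{equation}\label{dich2}
\alpha+\ddb v\geq\frac{\delta}{2}\,\omega\qquad\textrm{or}\qquad v\leq\ve(\log d+\psi)+C.
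\end{equation}

Next we compare the last expression with $F$. Near any point of $M$ we can write, up to bounded terms,
\[
F\circ\pi=c_1\log|f|,\qquad\psi=c_2\log|g|,\qquad\log d=\log|w|,
\]
where $c_1,c_2>0$ and $f,g,w$ are tuples of holomorphic functions with zero sets $S\cup Z$, $Z$ and $S$. Each product $g_iw_j$ vanishes on $\{f=0\}$. By the Nullstellensatz, $(|g||w|)^m\leq C|f|$ near the point, for some $m$. As $M$ is compact and $\log d$ and $\psi$ are bounded above, it follows that for all large $N$ there is a constant $C$ with
\begin{equation}\label{loj}
N(\log d+\psi)\leq F\circ\pi+C\quad\textrm{on }M.
\end{equation}
Fix such an $N>\ve$, and let $t=\ve/N\in(0,1)$. By \eqref{loj}, the second alternative in \eqref{dich2} implies that $v\leq tF+C$.

Choose $\gamma>0$ with $\alpha+\ddb F\geq\gamma\omega$. As $[\alpha]$ is nef, there is a smooth function $\rho$ on $X$ with $\alpha+\ddb\rho\geq-\frac{t\gamma}{2}\omega$. For any constant $K$, the function
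\[
F_t=tF+(1-t)\rho+K\quad\textrm{satisfies}\quad\alpha+\ddb F_t\geq\frac{t\gamma}{2}\,\omega.
\]
Take $K$ so large that the second alternative in \eqref{dich2} implies $v\leq F_t-1$, and define
\[
G=\max(v,F_t)\quad\textrm{on }X\setminus E.
\]
Both $v$ and $F_t$ are smooth on $X\setminus E$, which is covered by the open sets $\{v<F_t\}$ and $\{v>F_t-1\}$. On the first set, $G=F_t$. On the second, the first alternative in \eqref{dich2} holds at every point, so (a) applies. Therefore
\[
\alpha+\ddb G\geq\tfrac12\min(\delta,t\gamma)\,\omega\quad\textrm{on }X\setminus E.
\]
Since $G$ is bounded above, it extends by (b) to a strictly $\alpha$-psh function on $X$.

The function $G$ is locally bounded on $X\setminus E$, so its Lelong numbers vanish there. Finally, choose $y\in S\setminus Z$ with $\vp(y)>-\infty$. Near $y$, the function $v$ is smooth and $\pi$ is biholomorphic. Hence $G\geq v\circ\pi^{-1}\geq-C$ near the point $\pi(y)\in V$, and $\nu(G,\pi(y))=0$.
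\end{proof}

\end{document}
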